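\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[authoryear]{natbib}

\newcommand{\PP}{\mathbb{P}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\WW}{\mathbb{W}}
\newcommand{\FF}{\mathcal{F}}
\newcommand{\QQ}{\mathcal{Q}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\BB}{\mathcal{B}}
\newcommand{\eps}{\varepsilon}
\newcommand{\one}{\mathbf{1}}
\DeclareMathOperator{\tr}{tr}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}{Lemma}[section]
\numberwithin{equation}{section}

\title{\bf Exact minimax risk for planar density estimation\\ in Wasserstein distance}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider estimation of a smooth density on the unit square, bounded away from zero and infinity, in the Wasserstein distance $W_p$. It has been an open problem whether the rate $n^{-1/2}$ can be attained. We prove that the minimax rate is $\sqrt{\log n/n}$ for every $1\le p<\infty$ and every degree of smoothness, and we compute the exact asymptotic constant. Over H\"older balls the constant is attained adaptively. The proofs rest on a reduction to a Gaussian sequence model in the eigenbasis of the Laplacian.
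\end{abstract}

\section{Introduction}

Wasserstein distances have become a standard way of measuring the error of an estimated probability distribution. In high dimensions the empirical measure converges slowly in these distances, and without further assumptions its rate cannot be improved (e.g.\ \cite{singh}). It is therefore natural to ask how much is gained when the distribution has a smooth density.

For densities on $[0,1]^d$ that have smoothness $s$ and are bounded away from zero, \cite{nwb} showed that the minimax rate in $W_p$ is $n^{-1/2}$ if $d=1$ and $n^{-(1+s)/(d+2s)}$ if $d\ge3$. For $d=2$ they obtained the lower bound $n^{-1/2}$ and the upper bound $n^{-1/2}\log n$. Working on closed surfaces, \cite{divol} reduced the upper bound to $\sqrt{\log n/n}$, and stated as an open problem whether some estimator attains $n^{-1/2}$. The empirical measure does not, by the theorem of \cite{akt}, but that result concerns only one estimator. More recently, \cite{lee} proved that a logarithm is necessary in a related testing problem in dimension four, and pointed to the corresponding gaps in estimation. To our knowledge $n^{-1/2}$ has remained the best lower bound for smooth planar densities.

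In this paper we solve this problem, and determine the asymptotic constant as well as the rate. For $1\le p\le2$ the result reads
\[
\inf_{\hat\mu}\sup_f\EE_fW_p^p(\hat\mu,f)\sim\kappa_p\Big(\frac{\log n}{4\pi(1+s)n}\Big)^{p/2},
\]
where $\kappa_2=1$ and in general $\kappa_p$ is given by a scalar ordinary differential equation. For $p>2$ there is an additional explicit factor. Hence no amount of smoothness removes the logarithm. Smoothness only changes its coefficient. We also give an estimator that attains the constant over H\"older balls without knowledge of $s$ or $p$.

Our starting point is the method of \cite{kvz} for function estimation on graphs. They pass to the eigenbasis of the Laplacian and, following \cite{pinsker}, bound the minimax risk by the Bayes risk of a Gaussian prior that is spread over the first $N$ eigenfunctions. The answer is then read off from the growth of the eigenvalues. In our problem this suggests the following heuristic. Near the uniform density, $W_2^2$ behaves like a quadratic loss with weight $1/\lambda_j$ on the $j$th eigenfunction. Smoothness $s$ leaves about $N=n^{1/(1+s)}$ coefficients undetermined at the noise level $n^{-1/2}$, and $\lambda_j\sim4\pi j$ by Weyl's law. The risk should therefore be
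\[
\frac1n\sum_{j=1}^N\frac1{\lambda_j}\sim\frac{\log n}{4\pi(1+s)n}.
\]
Every dyadic range of eigenvalues contributes the same amount, which explains why lower bounds built at a single resolution miss the logarithm. The difficulty in making this rigorous is that $W_p$ is not a quadratic loss, and that an arbitrary estimator need not be close to the truth in any sense that permits linearisation. We deal with this by representing the posterior fluctuation as a white noise that is independent of the data. From this noise we build a Kantorovich potential, one range of eigenvalues at a time. Its integral against any estimator then has mean zero.

Several of our tools come from the theory of random matching. The linearisation of $W_2$ was proposed by \cite{clps} and justified by \cite{ast}, and \cite{atv} extended it to $p>1$. The existence of the matching constant for every finite $p$ is due to \cite{aggt}; see also \cite{huang}. Our Lemmas \ref{gauss} and \ref{gauss1} concern the Gaussian variational problem that underlies those results, and we do not claim its asymptotics as new. We give proofs because we need approximate optimisers of a particular form. Their construction scale by scale is in the spirit of \cite{akt} and \cite{cmow}. What is new here is the lower bound over all estimators, together with estimators that match it exactly.

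Section \ref{setting} defines the model and the constants $\kappa_p$. The results are stated and discussed in Section \ref{main} and proved in Section \ref{proofs}.

\section{Setting}\label{setting}

We observe independent points $Y_1,\dots,Y_n$ with a density $f$ on $\Omega=[0,1]^2$. We write $\EE_f$ for the corresponding expectation and $\mu_n$ for the empirical measure. An estimator $\hat\mu$ is a probability measure on $\Omega$ that depends measurably on the data. Densities are identified with the measures they define. For $1\le p<\infty$ the loss is
\[
W_p^p(\mu,\nu)=\inf_\pi\int|x-y|^p\,d\pi(x,y),
\]
where $\pi$ ranges over the couplings of $\mu$ and $\nu$.

Let $\|\cdot\|_r$ be the norm of $L^r(\Omega)$. For $s>0$ and $\alpha,\beta\in[1,\infty]$, fix any of the usual equivalent norms on the Besov space $B^s_{\alpha,\beta}(\Omega)$. This scale contains the Sobolev spaces ($\alpha=\beta=2$) and the H\"older--Zygmund spaces ($\alpha=\beta=\infty$). We consider the classes
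\begin{equation}\label{class}
\FF=\Big\{f:\ \int f=1,\quad m\le f\le M,\quad\|f\|_{B^s_{\alpha,\beta}}\le R\Big\},
\end{equation}
where $0<m<1<M<\infty$ and $R>\|1\|_{B^s_{\alpha,\beta}}$.

Only two standard facts about these spaces are needed. The first is that the Besov norm is dominated by every H\"older norm of order greater than $s$. For the second, let $\QQ_l$ be the partition of $\Omega$ into squares, or cells, of side $2^{-l}$. Fix an integer $\bar s\ge s$ and let $P_l$ be the orthogonal projection onto the functions that are polynomials of degree at most $\bar s$ on each cell. Then (e.g.\ \cite{devore})
\begin{equation}\label{approx}
\sup_{f\in\FF}\|f-P_lf\|_\alpha\lesssim2^{-ls}.
\end{equation}
In particular $\FF$ is totally bounded in $L^1(\Omega)$.

To define the constants, let $\omega$ be the solution of
\begin{equation}\label{ode}
\omega'(\rho)=\frac{\omega(1-\omega^2)}{\rho}+\rho\,(p-1-\omega^2),\qquad\omega(0)=1,
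\end{equation}
that is analytic in $\rho^2$ near zero, and put
\begin{equation}\label{kappa}
\kappa_p=\lim_{T\to\infty}T^{p-2}\exp\Big(\int_0^T\frac{1-\omega^2(\rho)}{\rho}\,d\rho\Big).
\end{equation}
Lemma \ref{profile} shows that this is a finite positive number. For $p=2$ we have $\omega\equiv1$ and $\kappa_2=1$. Finally, let
\[
C_{p,s}=\frac{\kappa_p}{(4\pi(1+s))^{p/2}},\qquad I_p(f)=\int_\Omega f^{1-p/2}.
\]

\section{Main results}\label{main}

The first theorem gives the exact asymptotics of the minimax risk. It also shows that the lower bound is local.

\begin{thm}[Minimax risk]\label{thm1}
Let $1\le p<\infty$, $s>0$ and $\alpha,\beta\in[1,\infty]$.
\begin{enumerate}[(i)]
\item If $\alpha\ge p$, then
\[
\lim_{n\to\infty}\Big(\frac n{\log n}\Big)^{p/2}\inf_{\hat\mu}\sup_{f\in\FF}\EE_fW_p^p(\hat\mu,f)=C_{p,s}\sup_{f\in\FF}I_p(f).
\]
\item Let $f_0\in B^s_{\alpha,\beta}$ be a density bounded away from zero and infinity. For $\delta>0$, let $\mathcal U$ be the set of densities $f$ with $\|f-f_0\|_{B^s_{\alpha,\beta}}+\|f-f_0\|_\infty\le\delta$. Then
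\[
\liminf_{n\to\infty}\Big(\frac n{\log n}\Big)^{p/2}\inf_{\hat\mu}\sup_{f\in\mathcal U}\EE_fW_p^p(\hat\mu,f)\ge C_{p,s}I_p(f_0).
\]
\end{enumerate}
Both infima are over all estimators.
\end{thm}

Since $\EE W_1\le\EE W_p\le(\EE W_p^p)^{1/p}$, it follows for $\alpha\ge p$ that
\[
\inf_{\hat\mu}\sup_{f\in\FF}\EE_fW_p(\hat\mu,f)\asymp\sqrt{\frac{\log n}n}.
\]
The lower bound applies a fortiori to the classes of \cite{nwb}, which do not impose $f\le M$. Its proof uses only periodic test functions, so it also holds on the flat torus, which is a closed surface as in \cite{divol}.

For $p\le2$, Jensen's inequality gives $\sup_\FF I_p=I_p(1)=1$, and the limit does not depend on $m,M,R,\alpha$ or $\beta$. For $p>2$ the uniform density minimises $I_p$, and the risk is increased by regions of low density. For $p=2$ the empirical measure of a uniform sample has risk $(1+o(1))\log n/(4\pi n)$ by \cite{ast}. The minimax risk is smaller than this by exactly the factor $1+s$.

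The theorem has a consequence for transport maps. Let $T_f$ be the optimal map from a known absolutely continuous distribution $\nu$ on $\Omega$ to $f$. Every $\hat T:\Omega\to\Omega$ satisfies $\|\hat T-T_f\|^2_{L^2(\nu)}\ge W_2^2(\hat T_\#\nu,f)$, a reduction also used by \cite{bala}. Hence the minimax squared error for $T_f$ over $f\in\FF$ is at least $(1+o(1))\log n/(4\pi(1+s)n)$. This is the order of the planar upper bounds that \cite{manole} obtain under their regularity conditions.

The estimator in the proof of Theorem \ref{thm1} depends on $s$. For H\"older classes this can be avoided at no asymptotic cost.

\begin{thm}[Adaptation]\label{thm2}
For every integer $\bar s\ge1$ there is an estimator $\hat f$, depending only on $\bar s$ and the data, with the following property. For all $1\le p<\infty$ and every class \eqref{class} with $0<s\le\bar s$ and $\alpha=\infty$,
\[
\limsup_{n\to\infty}\ \sup_{f\in\FF}\Big\{\Big(\frac n{\log n}\Big)^{p/2}\EE_fW_p^p(\hat f,f)-C_{p,s}I_p(f)\Big\}\le0.
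\]
\end{thm}

\section{Proofs}\label{proofs}

Throughout, $q=p/(p-1)\in(1,\infty]$. For a random variable $Y$ we put $[Y]_r=(\EE|Y|^r)^{1/r}$. We write $Y=\OO(a)$ if $[Y]_r\lesssim a$ for every finite $r$, with a constant that may depend on $r$.

\subsection{Proof of Theorem \ref{thm1}}

We first study a linearised transport problem in the Gaussian sequence model. An approximate solution of this problem gives the upper bound, and an approximate solution of its dual gives the lower bound.

\subsubsection{Preliminaries}

For a density $f$ bounded away from zero and infinity, define the seminorm
\[
\|\nu\|_{*,f}=\sup\Big\{\int u\nu:\ u\text{ Lipschitz},\ \int u=0,\ \|\nabla u\|_{L^q(f)}\le1\Big\},
\]
and let $\|\nu\|_*=\|\nu\|_{*,1}$. These seminorms vanish on constants, and they are equivalent with constants that depend only on the bounds for $f$. If $g$ is a bounded density and $g\ge(1-\delta)f$ for some $\delta\in[0,1]$, then
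\begin{equation}\label{transport}
W_p(f,g)\le\|g-f\|_{*,f}\int_0^1(1-\delta t)^{-1/q}\,dt\le p\,\|g-f\|_{*,f}.
\end{equation}
Inequalities of this form are due to \cite{peyre} and \cite{ledoux}. For $p=1$ this is Kantorovich duality. For $p>1$ the Hahn--Banach theorem gives a field $F$ with $\int F\cdot\nabla u=\int u(g-f)$ for all Lipschitz $u$ and $\int|F|^pf^{1-p}=\|g-f\|_{*,f}^p$. The curve $f_t=f+t(g-f)\ge(1-\delta t)f$ solves the continuity equation with velocity $F/f_t$. By Theorem 8.3.1 of \cite{ags}, its speed in $W_p$ is at most $\|F/f_t\|_{L^p(f_t)}$, which gives \eqref{transport}.

Let $\Pi_l$ denote averaging over the cells of $\QQ_l$. The Poincar\'e inequality on each cell shows that
\begin{equation}\label{poincare}
\|\nu\|_*\lesssim2^{-l}\|\nu\|_p\qquad\text{if }\Pi_l\nu=0.
\end{equation}
For a given level $L$ we write
\[
K=2^L,\qquad\Pi=\Pi_L,\qquad\sigma^2=\sigma_L^2=\frac{\log K}{2\pi}.
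\]

\begin{lem}\label{array}
Let $(z_Q)_{Q\in\QQ_L}$ be independent and centred, and let $r\ge\max(p,2)$. Then
\[
\EE\Big\|K\sum_Qz_Q\one_Q\Big\|_*^r\lesssim L^{r/2}K^{-2}\sum_Q\EE|z_Q|^r.
\]
\end{lem}

\begin{proof}
Let $h$ range over the orthonormal Haar wavelets of levels $0\le j<L$, three for each cell of $\QQ_j$. Each $h$ integrates to zero along one of the coordinate directions. Taking the primitive in that direction gives a field $H_h$, supported in the same cell, with $|H_h|\le1/2$ and $\int uh=\int H_h\cdot\nabla u$. Put $k_Q=\sum_h\langle K\one_Q,h\rangle H_h$. The seminorm in the lemma is then at most $\|\sum_Qz_Qk_Q\|_r$.

By orthonormality, $\sum_Q|k_Q(x)|^2=\sum_h|H_h(x)|^2\le L$. If $Q^j\in\QQ_j$ is the cell containing $Q$, then $|k_Q|\lesssim K^{-1}\sum_{j<L}2^j\one_{Q^j}$, and so $\int|k_Q|^2\lesssim LK^{-2}$. The inequalities of Marcinkiewicz--Zygmund and Jensen give
\[
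\EE\Big|\sum_Qz_Qk_Q(x)\Big|^r\lesssim L^{r/2-1}\sum_Q|k_Q(x)|^2\,\EE|z_Q|^r.
\]
It remains to integrate over $x$.
\end{proof}

The next lemma connects $\kappa_p$ with a parabolic equation.

\begin{lem}\label{profile}
Formulas \eqref{ode} and \eqref{kappa} define a continuous positive function $p\mapsto\kappa_p$ on $[1,\infty)$. For $p>1$ there is a smooth function $V$ on $(0,\infty)\times\RR^2$ with the following properties.
\begin{enumerate}[(i)]
\item The spatial Hessian $D^2V$ is positive definite. With $c=\sqrt{\det D^2V}$ we have $\partial_tV=c/2$, and $pV(t,0)=\kappa_pt^{p/2}$.
\item For $t$ in a compact subset of $(0,\infty)$, all derivatives of $V$ grow at most polynomially in $z$. The matrix $B=c\,(D^2V)^{-1}$ stays in a compact set of positive definite matrices, and $\partial_zB$ is bounded.
\item Given $\eps>0$, for all small $t$ each of $pV(t,z)$, $z\cdot\nabla V(t,z)$ and $|\nabla V(t,z)|^q$ differs from $|z|^p$ by at most $\eps(1+|z|^p)$, for every $z$.
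\end{enumerate}
\end{lem}

\begin{proof}
With $\tau=\rho^2$ and $y=\omega-1$, equation \eqref{ode} becomes
\[
y(\tau)=\frac12\int_0^1F(u\tau,y(u\tau))\,du,\qquad F(\tau,y)=\tau\big(p-1-(1+y)^2\big)-3y^2-y^3.
\]
The right-hand side is a contraction on the holomorphic functions with $|y|\le1/20$ on a small disc. This gives a unique local solution $\omega=1+(p-2)\rho^2/4+O(\rho^4)$, which depends continuously on $p$. The signs of $\omega'$ at $\omega=1$ and at $\omega=\sqrt{p-1}$ show that $\omega$ stays between these two values. For $p=1$ we use here that zero is itself a solution of the differential equation. Hence $\omega$ exists on $[0,\infty)$.

The function $\gamma=|\omega^2-p+1|$ satisfies
\[
\gamma\le|p-2|,\qquad\omega\ge\min(1,\sqrt\gamma),\qquad\gamma'\le2\omega(C/\rho-\rho\gamma),
\]
with $C$ locally bounded in $p$. Take $C_1=\max(1,2C,9|p-2|)$. At a first point where $\gamma=C_1\rho^{-2}$ we would have $\rho\ge3$ and $\omega\ge1/\rho$. Then $\gamma'\le-C_1\rho^{-2}<(C_1\rho^{-2})'$, which is impossible. So $\gamma\le C_1\rho^{-2}$ everywhere. It follows that the limit \eqref{kappa} exists locally uniformly in $p$, and is positive and continuous. It also follows from \eqref{ode} that $\omega'$ is bounded and that the higher derivatives of $\omega$ grow at most polynomially.

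For $p>1$ put
\[
v_1(\rho)=\kappa_p\,\rho\exp\Big(\int_0^\rho\frac{\omega^2(u)-1}u\,du\Big),\qquad v=\frac1p\Big(\rho+\frac\omega\rho\Big)v_1.
\]
Then $v_1'=\omega^2v_1/\rho$, and \eqref{ode} gives $v'=v_1$. The function $v$ is smooth in $\rho^2$, with $pv(0)=\kappa_p$ and $v'(\rho)\sim\rho^{p-1}$ as $\rho\to\infty$. Define $V(t,z)=t^{p/2}v(\rho)$, where $\rho=|z|/\sqrt t$. The radial and tangential eigenvalues of $D^2V$ are $t^{p/2-1}\omega^2v_1/\rho$ and $t^{p/2-1}v_1/\rho$, while
\[
2\partial_tV=t^{p/2-1}(pv-\rho v')=t^{p/2-1}\omega v_1/\rho.
\]
This proves (i). The corresponding eigenvalues of $B$ are $1/\omega$ and $\omega$, so (ii) follows from the bounds on $\omega$. Finally, each of $pv$, $\rho v'$ and $(v')^q$ differs from $\rho^p$ by at most $\eps\rho^p+C_\eps$. Scaling gives (iii).
\end{proof}

\subsubsection{The Gaussian sequence model}

Identify $\Omega$ with the flat torus and let $\WW$ be white noise on it. The Laplacian has eigenfunctions $e_k(x)=e^{2\pi ik\cdot x}$ and eigenvalues $4\pi^2|k|^2$, $k\in\ZZ^2$. The coefficients $w_k=\WW(\bar e_k)$ are Gaussian with $\EE|w_k|^2=1$, and they are independent apart from the relation $w_{-k}=\bar w_k$. Put
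\[
\xi=\sum_{0<|k|<K}w_ke_k,\qquad U=\frac1\sigma\sum_{0<|k|<K}\frac{w_ke_k}{4\pi^2|k|^2},\qquad X=\nabla U.
\]
Then $\xi=-\sigma\nabla\cdot X$. Summing variances gives, as $L\to\infty$,
\begin{equation}\label{basic}
\xi(x)=\OO(K),\quad U(x)=\OO(L^{-1/2}),\quad X(x)=\OO(1),\quad X(x)-X(y)=\OO(K|x-y|L^{-1/2}).
\end{equation}
We call a random function \emph{equivariant} if it is obtained from $\xi$ by a map that commutes with translations. Such functions are jointly stationary, and we omit the argument $x$ from their moments. We write $k^\perp=(-k_2,k_1)$ and $\nabla^\perp=(-\partial_2,\partial_1)$.

\begin{lem}\label{gauss}
Let $p>1$ and $\eps>0$. There are smooth equivariant functions $\phi$ and $\psi$ such that, as $L\to\infty$,
\[
\EE\phi=0,\qquad\phi=\OO(L^{-1/2}),\qquad\psi=\OO(L^{-1/2}),\qquad\nabla\phi=\OO(1).
\]
Moreover, for large $L$ the three numbers
\[
\EE|X+\nabla^\perp\psi|^p,\qquad\EE|\nabla\phi|^q,\qquad\EE\,\nabla\phi\cdot X
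\]
are within $\eps$ of $\kappa_p$.
\end{lem}

\begin{proof}
For $0\le l<L$ let $\mathcal S_l=\{k:2^l\le|k|<2^{l+1}\}$. For a positive definite matrix $B$ define
\[
u_l(B,x)=\sum_{k\in\mathcal S_l}\frac{w_ke_k(x)}{4\pi^2\,k\cdot Bk},\qquad
\psi_l(B,x)=\sum_{k\in\mathcal S_l}\frac{k^\perp\cdot Bk}{|k|^2}\,\frac{w_ke_k(x)}{4\pi^2\,k\cdot Bk}.
\]
These are real centred Gaussian fields, independent for different $l$. Decomposing $Bk$ along $k$ and $k^\perp$ shows that
\begin{equation}\label{helm}
G_l(B,x):=B\nabla_xu_l(B,x)=\nabla_xu_l(I,x)+\nabla_x^\perp\psi_l(B,x).
\end{equation}
Since $\mathcal S_l$ has of the order of $4^l$ elements, we have, uniformly for $B$ in compact sets,
\begin{equation}\label{shell}
\partial_B^i\nabla_x^ju_l=\OO(2^{l(j-1)}),\qquad\partial_B^i\nabla_x^j\psi_l=\OO(2^{l(j-1)}).
\end{equation}
If also $\det B=1$, then
\begin{equation}\label{cov}
\operatorname{Cov}G_l(B,x)=\sum_{k\in\mathcal S_l}\frac{Bk\otimes Bk}{4\pi^2(k\cdot Bk)^2}=\frac{\log2}{4\pi}B+O(2^{-l}).
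\end{equation}
To see this, replace the sum by an integral and use polar coordinates. The angular integral is obtained by differentiating in $B$ the identity $\int_{|e|=1}(e\cdot Be)^{-1}de=2\pi/\sqrt{\det B}$.

Fix $\eta\in(0,1)$, on which constants may now depend, and let $t_l=1+\eta-l/L$. With $V$, $B$ and $c$ from Lemma \ref{profile}, set $Z_0=0$ and define recursively
\[
B_l(x)=B(t_l,Z_l(x)),\qquad\Delta_l(x)=\sigma^{-1}G_l(B_l(x),x),\qquad Z_{l+1}=Z_l+\Delta_l.
\]
Put $c_l(x)=c(t_l,Z_l(x))$ and
\[
\phi(x)=\frac1\sigma\sum_{l<L}c_l(x)\,u_l(B_l(x),x),\qquad\psi(x)=\frac1\sigma\sum_{l<L}\psi_l(B_l(x),x).
\]
These functions are smooth and equivariant. The fields $B_l$ and $c_l$ depend only on the shells preceding $\mathcal S_l$. So for fixed $x$ all the sums above, and their derivatives, are sums of martingale differences. In particular $\EE\phi=0$. We repeatedly use Burkholder's inequality in the form $[\sum d_l]_r^2\lesssim\sum[d_l]_r^2$ for $r\ge2$. Together with \eqref{shell} it gives $\Delta_l=\OO(L^{-1/2})$, $Z_l=\OO(1)$ and the asserted bounds on $\phi$ and $\psi$.

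Next we differentiate the recursion in $x$. Since $\partial_zB$ is bounded, conditioning on the preceding shells gives
\[
[\nabla Z_l]_r^2\lesssim\frac1L\sum_{j<l}\big(4^j+[\nabla Z_j]_r^2\big).
\]
By Gronwall's lemma $\nabla Z_l=\OO(2^lL^{-1/2})$, and the same bound follows for $\nabla B_l$ and $\nabla c_l$. Hence in $\nabla\phi$ and $\nabla^\perp\psi$, the terms in which the derivative falls on $B_l$ or $c_l$ are martingale differences of size $\OO(1/L)$. Their sum is $\OO(L^{-1/2})$. Using \eqref{helm} and $(D^2V)B=cI$ for the remaining terms, we obtain
\begin{equation}\label{fields}
X+\nabla^\perp\psi=Z_L+\OO(L^{-1/2}),\qquad\nabla\phi=\sum_{l<L}D^2V(t_l,Z_l)\Delta_l+\OO(L^{-1/2}).
\end{equation}

Each of the functions $F=V,\partial_1V,\partial_2V$ satisfies $\partial_tF=\frac14\tr(BD^2F)$. For $V$ this is Lemma \ref{profile}(i). For the other two it follows from $\partial_ic=\frac12\tr(BD^2\partial_iV)$. Taylor's formula at $(t_l,Z_l)$ gives
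\[
F(t_{l+1},Z_{l+1})-F(t_l,Z_l)=\nabla F\cdot\Delta_l+\frac12\tr\Big(D^2F\Big(\Delta_l\otimes\Delta_l-\frac{B_l}{2L}\Big)\Big)+\OO(L^{-3/2}).
\]
By \eqref{cov}, the second term on the right is a martingale difference of size $\OO(1/L)$ plus a term $\OO(2^{-l}/L)$. Therefore
\[
F(\eta,Z_L)=F(1+\eta,0)+\sum_{l<L}\nabla F(t_l,Z_l)\cdot\Delta_l+\OO(L^{-1/2}).
\]
Since $\nabla V(t,0)=0$, this and \eqref{fields} yield
\begin{equation}\label{limits}
p\,\EE V(\eta,Z_L)\to\kappa_p(1+\eta)^{p/2},\qquad\nabla\phi=\nabla V(\eta,Z_L)+\OO(L^{-1/2})=\OO(1).
\end{equation}
Moreover $\int\nabla\phi\cdot\nabla^\perp\psi=0$, so $\EE\,\nabla\phi\cdot\nabla^\perp\psi=0$ by stationarity. Up to $o(1)$, the three numbers in the lemma are therefore
\[
\EE|Z_L|^p,\qquad\EE|\nabla V(\eta,Z_L)|^q,\qquad\EE\,Z_L\cdot\nabla V(\eta,Z_L).
\]
By Lemma \ref{profile}(iii) and \eqref{limits}, these are within $\eps/2$ of $\kappa_p$ if we take first $\eta$ small and then $L$ large.
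\end{proof}

For $p=1$ the dual function has to be Lipschitz with constant exactly one. We obtain it from the Lipschitz truncation of \cite{acerbi}, in a sharp form of the kind established by \cite{muller}.

\begin{lem}\label{gauss1}
For $\eps>0$ and large $L$ there is an equivariant $1$-Lipschitz function $\phi$ with $\int\phi=0$, $\EE\phi=0$ and $\EE\,\nabla\phi\cdot X\ge\kappa_1-\eps$.
\end{lem}

\begin{proof}
Fix $\delta\in(0,1)$ and $p\in(1,2]$. Let $\phi_0$ be given by Lemma \ref{gauss} with accuracy $\delta$, and view it as a periodic function on $\RR^2$. By Bernoulli's inequality, $g=(|\nabla\phi_0|-1)_+\le(2/q)|\nabla\phi_0|^{q/2}$. Thus $[g]_2\le C/q$ for large $L$, with an absolute constant $C$. Let $g^*$ be the centred Hardy--Littlewood maximal function of $g$.

Given $x$ and $y$, join them by two segments through a point $z$, and average over $z$ in the disc of radius $\delta|x-y|/2$ around their midpoint. This disc is contained in the discs of radius $|x-y|$ around $x$ and around $y$. Since $|\nabla\phi_0|\le1+g$, we get
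\[
|\phi_0(x)-\phi_0(y)|\le|x-y|\big(1+\delta+4\delta^{-2}(g^*(x)+g^*(y))\big).
\]
So $\phi_0$ is $(1+2\delta)$-Lipschitz on $E=\{g^*\le\delta^3/8\}$. Define
\[
\phi_1(x)=\inf_{y\in E}\{\phi_0(y)+(1+2\delta)|x-y|\},
\]
with $\phi_1=0$ if $E$ is empty. This function is equivariant and $(1+2\delta)$-Lipschitz. Almost everywhere on $E$ we have $\nabla\phi_1=\nabla\phi_0$, and off $E$ we have $|\nabla\phi_1-\nabla\phi_0|\le g+4\le C_\delta g^*$. The maximal inequality in $L^2$ and stationarity give $[\nabla\phi_1-\nabla\phi_0]_2\le C_\delta/q$. By \eqref{basic},
\[
\EE\,\nabla\phi_1\cdot X\ge\kappa_p-\delta-C_\delta/q.
\]
Take $\phi=(\phi_1-\int\phi_1)/(1+2\delta)$, which is centred by stationarity. The lemma follows by choosing first $\delta$ small and then $p$ close to one.
\end{proof}

\subsubsection{Proof of the upper bound on the risk}

Let $\tilde f=P_L\mu_n$ be the piecewise polynomial projection estimator. Its integral over a cell $Q\in\QQ_L$ is $\mu_n(Q)$. We turn it into a density with the same cell masses by setting
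\[
\hat f_L=\frac{\mu_n(Q)}{\int_Q\tilde f_+}\,\tilde f_+\quad\text{on }Q,
\]
where $0/0=0$. Its bias is measured by
\[
\BB_L(f)=\|f-P_Lf\|_*+2^{-L}\|(P_Lf)_-\|_p.
\]

\begin{lem}\label{level}
Let $l_0\le l_1$ depend on $n$, with $l_0\to\infty$ and $4^{l_1}\lesssim n/\log^2n$. Then, uniformly over $f\in\FF$ and $l_0\le L\le l_1$,
\[
[W_p(\hat f_L,f)]_p\le\big((\kappa_pI_p(f))^{1/p}+o(1)\big)\frac{\sigma_L}{\sqrt n}+C\,\BB_L(f).
\]
\end{lem}

\begin{proof}
\emph{Reduction to the histogram.} Let $e=\Pi(\mu_n-f)$ and $g=f+e$, and fix $\delta\in(0,1/2)$. By Bernstein's inequality, $\|e\|_\infty\le\delta m$ outside an event of probability at most $n\exp(-c\delta^2\log^2n)$. This event is negligible because $W_p$ is bounded. Outside it, $g$ is a density with $(1-\delta)f\le g\le2M$, and two applications of \eqref{transport} give
\[
W_p(\hat f_L,f)\le(1-\delta)^{-1}\|e\|_{*,f}+C\|\hat f_L-g\|_*.
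\]
We have
\begin{equation}\label{split}
\hat f_L-g=(\hat f_L-\tilde f)+(P_L-\Pi)(\mu_n-f)+(P_Lf-f).
\end{equation}
Rosenthal's inequality gives $P_L(\mu_n-f)(x)=\OO(K/\sqrt n)$ uniformly in $x$, and likewise for $\Pi$. On each cell $\int_Q\tilde f_+\ge\frac12\int_Q|\tilde f|$. By the equivalence of norms on polynomials,
\[
\|\hat f_L-\tilde f_+\|_{L^p(Q)}=\|\tilde f_+\|_{L^p(Q)}\frac{\int_Q\tilde f_-}{\int_Q\tilde f_+}\lesssim\|\tilde f_-\|_{L^p(Q)}.
\]
Also $\tilde f_-\le|P_L(\mu_n-f)|+(P_Lf)_-$. The first two terms in \eqref{split} have zero cell averages, so \eqref{poincare} gives $[\|\hat f_L-g\|_*]_p\lesssim n^{-1/2}+\BB_L(f)$. As $\delta$ is arbitrary and $\sigma_L\to\infty$, it remains to show that
\begin{equation}\label{noise}
\big[\|\sqrt n\,e\|_{*,f}\big]_p\le\big((\kappa_pI_p(f))^{1/p}+o(1)\big)\sigma.
\end{equation}
The seminorm increases with $p$, and $\kappa_pI_p(f)$ is continuous in $p$, uniformly over $\FF$. So it suffices to prove \eqref{noise} for $p>1$. We use only the bounds $m,M$ and the total boundedness of $\FF$. Put $r=\max(p,2)$.

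\emph{Gaussian approximation.} Extend the sample to an infinite sequence and let $N$ be an independent Poisson variable with mean $n$. Put $e'=\Pi(n^{-1}\sum_{i\le N}\delta_{Y_i}-f)$. Then $n(e'-e)=\pm\Pi\nu$, where $\nu$ is a sum of $|N-n|$ point masses at independent points with density $f$. A binomial variable with mean $b$ is $\OO(b+1)$, so $\Pi_j\nu(x)=\OO(\sqrt n+4^j)$. By \eqref{poincare},
\[
\|\sqrt n(e'-e)\|_*\lesssim n^{-1/2}\sum_{j\le L}2^{-j}\|\Pi_j\nu\|_p=\OO(1).
\]
Now $\sqrt n\,e'=K\sum_Q\sqrt{f_Q}\,\eta_Q\one_Q$, where $f_Q$ is the average of $f$ on $Q$ and the $\eta_Q$ are independent standardised Poisson variables. Their parameters are at least $nm/K^2\to\infty$. By the central limit theorem and convergence of moments, we can couple them, independently over the cells, to the standard Gaussians $\zeta_Q=K\WW(\one_Q)$ in such a way that $\max_Q[\eta_Q-\zeta_Q]_r\to0$.

Fix $\eps\in(0,1)$. There is a finite set of nonnegative smooth functions, compactly supported in the open square, such that every $f\in\FF$ satisfies $\|\sqrt f-a\|_r\le\eps$ for some member $a$. If $a_Q$ denotes its cell average, then
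\[
K^{-2}\sum_Q|\sqrt{f_Q}-a_Q|^r\le\|\sqrt f-\Pi a\|_r^r\le\eps^r+o(1).
\]
Lemma \ref{array} with $z_Q=\sqrt{f_Q}\eta_Q-a_Q\zeta_Q$ therefore gives
\begin{equation}\label{coupled}
\big[\|\sqrt n\,e'-(\Pi a)(\Pi\WW)\|_*\big]_r\le(C\eps+o(1))\sigma,
\end{equation}
where $C$ does not depend on $\eps$. By \eqref{poincare}, replacing $\Pi a$ by $a$ costs $\OO(1)$.

\emph{Passage to the eigenbasis.} We claim that $\|\Pi\WW-\xi\|_*=\OO(1)$. By \eqref{poincare} and \eqref{basic}, $\|\Pi\xi-\xi\|_*=\OO(1)$. The coefficient of $\Pi(\WW-\xi)$ on a Haar wavelet $h$ of level $j<L$ is a centred Gaussian with variance
\[
\sum_{|k|\ge K}|\langle h,e_k\rangle|^2\lesssim\sup_{|y|\le1/K}\|h(\cdot+y)-h\|_2^2\lesssim2^j/K.
\]
By \eqref{poincare}, level $j$ contributes $\OO((2^j/K)^{1/2})$ to the seminorm. Summing over $j<L$ proves the claim. The Poincar\'e inequality gives $\|a\nu\|_*\le C_a(\|\nu\|_*+|\int\nu|)$ for any $\nu$, and so also $\|a\,\Pi\WW-a\xi\|_*=\OO(1)$.

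Finally, take $\psi$ from Lemma \ref{gauss} and let $J=\nabla U+\nabla^\perp\psi$, so that $\xi=-\sigma\nabla\cdot J$. For a Lipschitz function $u$, two integrations by parts give
\[
\frac1\sigma\int ua\xi=\int aJ\cdot\nabla u-\int U\,\nabla\cdot(u\nabla a)-\int\psi\,\nabla^\perp u\cdot\nabla a.
\]
There are no boundary terms because $a$ has compact support. By the inequalities of H\"older and Poincar\'e,
\[
\frac1\sigma\|a\xi\|_{*,f}\le\Big(\int|J|^pa^pf^{1-p}\Big)^{1/p}+C_a(\|U\|_p+\|\psi\|_p).
\]
The last term is $\OO(L^{-1/2})$. By stationarity, the expectation of the integral is at most $(\kappa_p+\eps)(I_p(f)+C\eps)$ for large $L$. Combining this with \eqref{coupled} and letting $\eps\to0$ proves \eqref{noise}.
\end{proof}

Now let $\alpha\ge p$ and choose $2^L\asymp n^{1/(2s+2)}$. By \eqref{approx} and \eqref{poincare},
\[
\BB_L(f)\lesssim2^{-L}\|f-P_Lf\|_p\lesssim n^{-1/2},\qquad\text{while}\qquad\sigma_L^2\sim\frac{\log n}{4\pi(1+s)}.
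\]
Lemma \ref{level} then gives the upper bound in part (i) of the theorem.

\subsubsection{Proof of the lower bound on the risk}

It is enough to prove part (ii). Indeed, if $f\in\FF$ and $f_0=(1-\eps)f+\eps$, then $\mathcal U\subset\FF$ for small $\delta$, and $I_p(f_0)\to I_p(f)$ as $\eps\to0$.

\emph{The prior.} Fix $s'>s$, $\eps>0$, $A>0$ and a smooth nonzero function $\chi\ge0$ with compact support in the open square. Choose $K=2^L\asymp n^{1/(2s'+2)}$ and put $n_1=(1+\eps)n$. For $Q\in\QQ_L$ with lower left corner $x_Q$, let
\[
\chi_Q(x)=\chi(K(x-x_Q)),\qquad\tau_Q=\Big(n_1\int\chi_Q^2/f_0\Big)^{-1/2}\asymp\frac K{\sqrt n}.
\]
Let the $\theta_Q$ be independent, with the $N(0,A^2)$ law conditioned on $[-\log n,\log n]$, and define
\[
g_\theta=f_0+\sum_Q\tau_Q\theta_Q\chi_Q,\qquad f_\theta=g_\theta\Big/\int g_\theta.
\]
For $s<s''<s'$, the $C^{s''}$ norm of $g_\theta-f_0$ is $O(K^{1+s''}n^{-1/2}\log n)=o(1)$. Hence $f_\theta\to f_0$ in the Besov and supremum norms, uniformly in $\theta$, and $f_\theta\in\mathcal U$ for large $n$.

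Suppose that, given $\theta$, we observe a Poisson process $\mathcal N$ with intensity $n_1g_\theta$. Except with exponentially small probability it has at least $n$ points, and then $n$ of its points chosen at random form a sample from $f_\theta$. It therefore suffices to bound the Bayes risk $\EE W_p^p(\hat\mu,f_\theta)$ of a possibly randomised estimator based on $\mathcal N$. All error terms below are independent of the estimator.

\emph{The posterior.} The pairs $(\theta_Q,\mathcal N|_Q)$ are independent over the cells. Fix a cell, and put $\nu=n_1f_0\,dx$ and $v=\tau_Q\chi_Q/f_0$. Then $\int v^2d\nu=1$, and $\|v\|_\infty\lesssim n^{-c}$ for some $c>0$. Given $\theta_Q=t$, the intensity on $Q$ is $(1+tv)\nu$. The score $S_Q=\int v\,d(\mathcal N-\nu)$ has conditional mean $t$ and bounded higher cumulants, so $S_Q=\OO(1)$ under the joint law.

Let $\ell(t)$ be the likelihood ratio on $Q$ relative to $t=0$, and let $\tilde\ell(t)=\exp(tS_Q-t^2/2)$. Up to a deterministic factor $\exp(O(|t|^3\|v\|_\infty))$, the function $\tilde\ell(t)$ is the likelihood ratio of the intensity $e^{tv}\nu$. The squared Hellinger distance between the two Poisson laws is at most
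\[
\int\big(\sqrt{1+tv}-e^{tv/2}\big)^2d\nu\lesssim t^4\|v\|_\infty^2.
\]
Thus $\EE_0|\ell(t)-\tilde\ell(t)|\to0$ uniformly over $|t|\le\log n$ and over the cells, where $\EE_0$ refers to the intensity $\nu$.

Let $\pi$ be the prior density of $\theta_Q$. The $L^1$ distance between the normalisations of $\ell\pi$ and $\tilde\ell\pi$ is at most $2\int|\ell-\tilde\ell|\pi/\int\ell\pi$. The denominator is the marginal likelihood ratio, so the expectation of this distance under the joint law tends to zero. The normalisation of $\tilde\ell\pi$ is $N(\lambda S_Q,\lambda)$, with $\lambda=A^2/(1+A^2)$, conditioned on $[-\log n,\log n]$. The conditioning is negligible since $S_Q=\OO(1)$.

Given the data, we couple the posterior maximally to $N(\lambda S_Q,\lambda)$, independently over the cells. This gives the representation
\begin{equation}\label{posterior}
\theta_Q=\lambda S_Q+\sqrt\lambda\,\zeta_Q+r_Q.
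\end{equation}
Here the $\zeta_Q$ are independent standard Gaussians that are \emph{independent of the data}. The $r_Q$ are mutually independent, with $\max_Q\PP(r_Q\ne0)\to0$. The other terms in \eqref{posterior} have bounded fourth moments, and hence $\max_Q\EE r_Q^2\to0$. Using additional independent randomness, we extend $(\zeta_Q)$ to a white noise $\WW$ with $K\WW(\one_Q)=\zeta_Q$. This white noise is independent of $(\mathcal N,\hat\mu)$.

\emph{The test function.} Let $\phi$ be constructed from $\WW$ by Lemma \ref{gauss} if $p>1$ and by Lemma \ref{gauss1} if $p=1$. Put $\Gamma=\EE\,\nabla\phi\cdot X$, which is bounded and at least $\kappa_p-\eps$. Fix a smooth positive periodic function $b$, with $b=1$ if $p=1$. Let $\varphi(x)$ be the average of $b\phi$ over the disc of radius $1/K$ around $x$. We claim that
\begin{equation}\label{pairing}
\EE\int\varphi\,d(f_\theta-\hat\mu)=\delta_n\Big(c_0\Gamma\int b\sqrt{f_0}+o(1)\Big),\qquad\delta_n=\frac\sigma{\sqrt{n_1}},\quad c_0=\sqrt\lambda\,\frac{\|\chi\|_1}{\|\chi\|_2}.
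\end{equation}

Since $\varphi(x)$ is centred and independent of $(\mathcal N,\hat\mu)$, the estimator $\hat\mu$, the density $f_0$ and the terms $S_Q$ and $\EE r_Q$ contribute nothing to the expectation. Since $[\int g_\theta-1]_2\lesssim n^{-1/2}$, replacing $f_\theta$ by $g_\theta$ costs $O(n^{-1/2})=o(\delta_n)$. Next let $\Xi=\sum_Q\tau_Q(r_Q-\EE r_Q)\chi_Q$. We apply Lemma \ref{array} to $\Pi\Xi$ and \eqref{poincare} to $\Xi-\Pi\Xi$, both with the exponent $2$ in place of $p$. For that exponent we get $[\|\Xi\|_*]_2=o(\delta_n)$, and also $[\int\Xi]_2=o(\delta_n)$. As $\varphi$ and $\nabla\varphi$ have bounded second moments, $\EE\int\varphi\,\Xi=o(\delta_n)$. Up to $o(\delta_n)$, the left-hand side of \eqref{pairing} is thus
\begin{equation}\label{mainterm}
\sqrt\lambda\sum_Q\tau_Q\int\chi_Q(x)\,\EE(\varphi(x)\zeta_Q)\,dx.
\end{equation}

The function $\phi$ depends only on $\xi$, and $\EE(\zeta_Q\mid\xi)=K\int_Q\xi$. By stationarity, integration by parts and \eqref{basic},
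\[
\EE\,\phi(x)\xi(y)=\sigma\,\EE\,\nabla\phi(x)\cdot X(y)=\sigma(\Gamma+o(1))
\]
uniformly over $|x-y|\le3/K$. Hence $\EE(\varphi(x)\zeta_Q)=K^{-1}\sigma(b(x)\Gamma+o(1))$, uniformly over the cells and over $x\in Q$. Furthermore, the step function with values $K^2\int\chi_Q^2/f_0$ converges in $L^1$ to $\|\chi\|_2^2/f_0$, as one sees by approximating $1/f_0$ by continuous functions. So the step function with values $\sqrt{n_1}\tau_Q/K$ is bounded and converges in measure to $\sqrt{f_0}/\|\chi\|_2$. Inserting these two facts into \eqref{mainterm} proves \eqref{pairing}.

\emph{Duality.} If $p=1$, then $\varphi$ is $1$-Lipschitz, and \eqref{pairing} gives
\begin{equation}\label{low1}
\liminf_{n\to\infty}\delta_n^{-1}\EE W_1(\hat\mu,f_\theta)\ge c_0(\kappa_1-\eps)I_1(f_0).
\end{equation}

If $p>1$, put $h=1/(KL)$, $\varphi^*(x)=\sup_{|y-x|\le h}|\nabla\varphi(y)|$ and $\Lambda=\|\nabla\varphi\|_\infty$. By Jensen's inequality,
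\[
\varphi^*(x)^q\le\frac{K^2}\pi\int_{|y-x|\le1/K+h}|\nabla(b\phi)|^q\,dy,\qquad\Lambda^r\le K^2\int_\Omega|\nabla(b\phi)|^r.
\]
Lemma \ref{gauss} therefore gives $\EE\varphi^*(x)^q\le(\kappa_p+\eps)b(x)^q+o(1)$ uniformly in $x$, and $\EE\Lambda^r\lesssim K^2$ for every $r\ge1$. For all $x,y\in\Omega$ we have
\[
\delta_n^{p-1}(\varphi(x)-\varphi(y))\le\frac{|x-y|^p}p+\frac{\delta_n^p\,\varphi^*(x)^q}q+2\delta_n^{p-1}\Lambda\,\one\{p\Lambda>(h/\delta_n)^{p-1}\}.
\]
For $|x-y|\le h$ this is Young's inequality. For $|x-y|>h$ the left-hand side is at most $\delta_n^{p-1}\Lambda|x-y|$. This is bounded by the first term on the right if the indicator vanishes, and by the last term otherwise. Since $h/\delta_n\ge n^c$ for some $c>0$ and large $n$, the expectation of the last term decays faster than every power of $n$.

We integrate this inequality against an optimal coupling of $f_\theta$ and $\hat\mu$ and take expectations. Using \eqref{pairing} and the uniform convergence of $f_\theta$ to $f_0$, we find
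\begin{equation}\label{lowp}
\liminf_{n\to\infty}\delta_n^{-p}\EE W_p^p(\hat\mu,f_\theta)\ge p\,c_0(\kappa_p-\eps)\int b\sqrt{f_0}-(p-1)(\kappa_p+\eps)\int b^qf_0.
\end{equation}
Let $b$ tend to $f_0^{-(p-1)/2}$ in $L^q$. Both integrals then tend to $I_p(f_0)$.

To finish, note that
\[
\delta_n^2\sim\frac{\log n}{4\pi(1+s')(1+\eps)n}.
\]
In \eqref{low1} and \eqref{lowp} let $A\to\infty$ and $\chi\to1$ in $L^2$, so that $c_0\to1$. Then let $\eps\downarrow0$ and $s'\downarrow s$. This gives part (ii), and Theorem \ref{thm1} is proved.

\subsection{Proof of Theorem \ref{thm2}}

The leading term in Lemma \ref{level} depends on the resolution $2^L$ only through its logarithm. We can therefore afford to overshoot the optimal resolution by a factor $n^{o(1)}$. We use this freedom to keep every level at which even a weak signal is detected.

\subsubsection{Construction of the estimator}

Let $l_0=\lceil\sqrt{\log n}\,\rceil$ and let $l_1$ be the largest integer with $4^{l_1}\le n/\log^2n$. Set aside two subsamples of size $n'=\lfloor n/\log n\rfloor$, with empirical measures $\mu'$ and $\mu''$. For $l_0\le l<l_1$ put
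\[
D_l=P_{l+1}-P_l,\qquad T_l=\langle D_l\mu',D_l\mu''\rangle,\qquad t_l=\frac{4^l\,2^{-l_0/2}}n,\qquad t_l'=\frac{2^l\log^2n}{\sqrt n}.
\]
Call the level $l$ \emph{active} if $T_l>t_l$ or $\|D_l\mu'\|_\infty>t_l'$. Let $\hat L$ be one more than the largest active level, with $\hat L=l_0$ if there is none. The estimator $\hat f$ is $\hat f_{\hat L}$, computed from the remaining $n-2n'$ observations.

\subsubsection{Proof of the upper bound on the risk}

All estimates below are uniform over $f\in\FF$. Conditioning on the two subsamples and applying Lemma \ref{level}, we get
\begin{equation}\label{adapt}
[W_p(\hat f,f)]_p\le\big((\kappa_pI_p(f))^{1/p}+o(1)\big)\frac{[\sigma_{\hat L}]_p}{\sqrt n}+C\,[\BB_{\hat L}(f)]_p.
\end{equation}

The range of $D_l$ has an orthonormal basis with a bounded number of functions on each cell of $\QQ_l$, each bounded by $C2^l$. The covariance matrix of these functions under $f$ has operator norm at most $M$. Bernstein's inequality therefore shows that
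\begin{equation}\label{bern}
\PP\big(\|D_l(\mu'-f)\|_\infty>t_l'/2\big)\lesssim n\exp(-c\log^2n).
\end{equation}
Moreover $\EE T_l=\|D_lf\|_2^2$ and, with $\gamma_n=2^{-l_0}\log^2n$,
\begin{equation}\label{var}
\operatorname{Var}T_l\lesssim\frac{\|D_lf\|_2^2}{n'}+\frac{4^l}{(n')^2}\lesssim\gamma_nt_l\big(\|D_lf\|_2^2+t_l\big).
\end{equation}

We first bound $\hat L$. Fix $\eps>0$ and let $L^*=\lceil(1+\eps)\log_2n/(2s+2)\rceil$. For $l\ge L^*$, \eqref{approx} gives $\|D_lf\|_\infty\lesssim2^ln^{-(1+\eps)/2}$. So for large $n$ we have $\|D_lf\|_2^2\le t_l/2$ and $\|D_lf\|_\infty\le t_l'/2$ at these levels. By \eqref{bern}, \eqref{var} and Chebyshev's inequality, $\PP(\hat L>L^*)\lesssim\gamma_n\log n\to0$. Since always $\hat L\lesssim\log n$, and $\eps$ is arbitrary,
\begin{equation}\label{sig}
[\sigma_{\hat L}]_p^2\le(1+o(1))\frac{\log n}{4\pi(1+s)}.
\end{equation}

It remains to bound the bias. For large $n$ we have $P_Lf\ge0$ for all $L\ge l_0$, by \eqref{approx} with $\alpha=\infty$. The levels from $\hat L$ to $l_1-1$ are inactive. With $r=\max(p,2)$, it follows from \eqref{poincare} that
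\[
\BB_{\hat L}(f)\lesssim\sum_{l=l_0}^{l_1-1}2^{-l}\|D_lf\|_r\,\one\{l\text{ inactive}\}+2^{-l_1(1+s)}.
\]
The last term is $o(n^{-1/2})$. By \eqref{bern}, the levels with $\|D_lf\|_\infty>2t_l'$ contribute less than any power of $n$ to the $r$th moment. For every level we have
\[
\|D_lf\|_2^2\;\PP(l\text{ inactive})\lesssim t_l.
\]
This is trivial if $\|D_lf\|_2^2\le2t_l$, and otherwise it follows from \eqref{var} and Chebyshev's inequality. So if $\|D_lf\|_\infty\le2t_l'$, then $\|D_lf\|_r^r\,\PP(l\text{ inactive})\lesssim(t_l')^{r-2}t_l$. Summing over the $O(\log n)$ levels by Minkowski's inequality gives
\[
[\BB_{\hat L}(f)]_r\lesssim n^{-1/2}\,2^{-l_0/(2r)}\log^3n+o(n^{-1/2})=o(n^{-1/2}).
\]
Together with \eqref{adapt} and \eqref{sig}, this proves Theorem \ref{thm2}.

\end{document}
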